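\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Isometries at a fixed matrix level]
{Isometries at a fixed matrix level and the noncommutative Plotkin--Rudin theorem}
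\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B04; 46L52; 46L07; 16R10}
\keywords{Noncommutative $L_p$-space; complete isometry; equimeasurability; polynomial identity.}

\begin{abstract}
Let $0<p<\infty$ and $n\ge1$. We prove that every $n$-isometry between subspaces of
noncommutative $L_p$-spaces is a complete isometry if and only if
$p\in\{2,4,\dots,4n-2\}$. For all other $p$, an $n$-isometry need not even be completely
bounded, and a unital $n$-isometry need not be an $(n+1)$-isometry. This answers, in the
negative, de la Salle's question whether his noncommutative Plotkin--Rudin theorem holds
at a fixed matrix level. We also show that any two finitely generated tracial von Neumann
algebras have matrix amplifications generated by two-dimensional unital subspaces which
are unitally $n$-isometric for all $p$ at once.
\end{abstract}

\maketitle

\section{Introduction}

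\subsection{When is an $n$-isometry complete?}

The equimeasurability theorem of Plotkin \cite{Plotkin} and Rudin \cite{Rudin} is the basis
of the isometric theory of subspaces of $L_p$ (see also \cite{Hardin}). It says that, when
$p$ is not an even integer, a unital isometry between unital subspaces of $L_p$-spaces over
probability spaces preserves all joint distributions.

For noncommutative $L_p$-spaces, matrix coefficients are needed: transposition is a unital
isometry of $L_p(M_k)$ which reverses products. A linear map $T$ is called an
\emph{$n$-isometry} if $\id_{M_n}\otimes T$ preserves the $p$-norm, and a \emph{complete
isometry} if this holds for every $n$. For maps defined on a whole noncommutative
$L_p$-space, $1\le p\ne2<\infty$, isometries were described by Yeadon \cite{Yeadon}, and
Junge, Ruan and Sherman \cite{JRS} proved that every $2$-isometry is a complete isometry.

Maps defined on subspaces were studied by de la Salle \cite{dlS}. Let $\cM$ and $\cN$ be von
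Neumann algebras with faithful normal tracial states, let $E\subset\cM$ be a unital subspace,
and suppose that $p$ is not an even integer. By \cite[Theorem 0.3]{dlS}, every unital complete
isometry $T:E\to L_p(\cN)$ extends to a trace-preserving $*$-isomorphism between the von
Neumann algebras generated by $E$ and $T(E)$. The proof uses coefficients of unbounded size,
and de la Salle asked (see \cite[Introduction]{dlS})
\begin{quote}
whether the theorem survives when the equality of norms is assumed at one fixed level $n$ only.
\end{quote}
This was left open already for $n=2$. For even exponents $p=2m$, he proved that the level
$n=m$ suffices to give a complete isometry.

We determine all pairs $(p,n)$ for which the level $n$ suffices.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and $n\ge1$. The following are equivalent.
\begin{enumerate}
\item Every $n$-isometry between subspaces of noncommutative $L_p$-spaces is a complete isometry.
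\item Every $n$-isometry between subspaces of the Schatten class $S_p$ is completely bounded.
\item For every $k$, every unital $n$-isometry between unital subspaces of $L_p(M_k)$ is an
$(n+1)$-isometry.
\item $p\in\{2,4,\dots,4n-2\}$.
\end{enumerate}
\end{theorem}

A trace-preserving $*$-isomorphism is a complete isometry, so the failure of (iii) answers de
la Salle's question in the negative for every $n$ and every $p\notin2\mathbb N$. For $p=2m$,
the theorem lowers his level $m$ to the optimal level $\lfloor m/2\rfloor+1$. In particular,
the theorem of Junge, Ruan and Sherman extends to arbitrary subspaces exactly for $p=4$ and $p=6$.

The failure of (ii) comes from the following statement, which concerns all isomorphisms
between two given spaces.

\begin{theorem}\label{thm:distance}
Let $n\ge1$, $p\in(0,\infty)\setminus\{2,4,\dots,4n-2\}$ and $C>0$. There are
finite-dimensional subspaces $E,E'$ of $S_p$, both isometric to a Hilbert space, such that
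there is an $n$-isometry from $E$ onto $E'$, while
\[
\norm{S}_{\cb}\norm{S^{-1}}\ge C
\]
for every linear bijection $S:E\to E'$.
\end{theorem}

The spaces in Theorem \ref{thm:distance} consist of creation operators on the antisymmetric
Fock space, weighted according to the number of particles. Spaces of this kind are familiar
from the theory of contractive projections \cite{AF,NR,LRR}. The main point is that their
norms at level $n$ depend on only finitely many moments of the weight (Lemma
\ref{lem:poly}), whereas the norm of a long row is given by the moment of order $p/2-1$. The
threshold $4n$ comes from the double Capelli identity for $n\times n$ matrices \cite{Chang}.

\subsection{Different algebras with $n$-isometric generators}

The joint distribution of a tuple of self-adjoint operators is determined by the spectral
distributions of its linear combinations with self-adjoint matrix coefficients of all sizes.
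This is the linearization lemma of Collins and Dykema \cite{CD}, who applied it to Connes'
embedding problem; it was found independently in \cite{dlS}. In view of Theorem
\ref{thm:main}, one may ask whether coefficients of a fixed size at least determine the
generated algebra, or its type. They do not, even for a single generator. Below, $\mu$
denotes the singular value function.

\begin{theorem}\label{thm:generators}
Let $(\cM,\tau)$ and $(\cN,\nu)$ be finitely generated von Neumann algebras with faithful
normal tracial states, and let $n\ge1$. There exist $k\ge1$, a generator $x$ of
$M_k\otimes\cM$ and a generator $y$ of $M_k\otimes\cN$ such that
\begin{equation}\label{eq:mu}
\mu(a\otimes\one+b\otimes x+c\otimes x^*)=\mu(a\otimes\one+b\otimes y+c\otimes y^*),
\quad a,b,c\in M_n .
\end{equation}
In particular, $\one\mapsto\one$, $x\mapsto y$ defines an $n$-isometry for every $0<p<\infty$.
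\end{theorem}

For instance, \eqref{eq:mu} can hold when $x$ generates the hyperfinite II$_1$ factor and $y$
generates a factor which is not Connes embeddable (Corollary \ref{cor:mcduff}).

\section{Preliminaries}

This section fixes the notation and collects four elementary lemmas.

\subsection{Noncommutative $L_p$-spaces and $n$-isometries}

We write $M_n$ for the complex $n\times n$ matrices, $e_{ij}$ for the matrix units and $\Tr$
for the usual trace. By a noncommutative $L_p$-space we mean $L_p(\cM,\tau)$, where $\tau$ is
a semifinite faithful normal trace on a von Neumann algebra $\cM$. Its (quasi-)norm is given by
\[
\norm{x}_p^p=\tau(|x|^p)=\int_0^\infty\mu(t;x)^p\,dt ;
\]
see \cite{FK}. For $\cM=B(\ell_2)$ this is the Schatten class $S_p$. In Theorem
\ref{thm:main}(iii) it does not matter whether the trace of $M_k$ is normalized, and we use $\Tr$.

If $E\subset L_p(\cM,\tau)$ is a subspace, then $M_n\otimes E$ carries the (quasi-)norm of
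$L_p(M_n\otimes\cM,\Tr\otimes\tau)$. For a linear map $T$ on $E$ we put
$T_n=\id_{M_n}\otimes T$ and $\norm{T}_{\cb}=\sup_n\norm{T_n}$. For $p\ge1$, this is the
completely bounded norm for the natural operator space structure \cite{Pisier}. An
$n$-isometry is clearly an $l$-isometry for all $l\le n$. A \emph{symmetry} is a self-adjoint
unitary.

\subsection{The antisymmetric Fock space}

Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $\C^N$ and let
$\cF_N=\bigoplus_{k=0}^N\Lambda^k\C^N$. The vectors
\[
\Omega_I=\varepsilon_{i_1}\wedge\dots\wedge\varepsilon_{i_k},\quad
I=\{i_1<\dots<i_k\}\subset\{1,\dots,N\},
\]
form an orthonormal basis. We denote by $f_{I,J}$ the matrix unit which sends $\Omega_J$ to
$\Omega_I$, and by $q_k$ the projection onto $\Lambda^k\C^N$. The creation operators are
$c(\xi)\zeta=\xi\wedge\zeta$ and $c_i=c(\varepsilon_i)$. They satisfy
\begin{equation}\label{eq:car}
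c_ic_j+c_jc_i=0,\quad c_i^*c_j+c_jc_i^*=\delta_{ij}\one ,
\end{equation}
and $c_ic_i^*$ is the projection onto $\spn\{\Omega_I:i\in I\}$. A unitary $\rho$ of $\C^N$
induces a unitary $\Lambda(\rho)$ of $\cF_N$, which commutes with every $q_k$ and satisfies
$\Lambda(\rho)c(\xi)\Lambda(\rho)^*=c(\rho\xi)$.

For $0\le\lambda\le1$, consider the state
\[
\varphi_\lambda(x)=\sum_{k=0}^N\lambda^k(1-\lambda)^{N-k}\Tr(xq_k),\quad x\in B(\cF_N).
\]
A word in the letters $c_i,c_i^*$ is \emph{balanced} if, for each $i$, the letters $c_i$ and
$c_i^*$ occur equally often.

\begin{lemma}\label{lem:words}
Let $W$ be a word in the letters $c_i,c_i^*$. If $W$ is not balanced, then
$\varphi_\lambda(W)=0$. If $W$ is balanced, then $\varphi_\lambda(W)$ is a polynomial in
$\lambda$ whose degree is at most the number of distinct indices in $W$, and hence at most
half the length of $W$.
\end{lemma}

\begin{proof}
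An unbalanced word has zero diagonal in the basis $(\Omega_I)$. Letters with different
indices anticommute, so a balanced word equals $\pm\prod_iW_i$, where $i$ runs over the
indices that occur and $W_i$ is a balanced word in $c_i,c_i^*$. By \eqref{eq:car}, $W_i$ is
$0$, $c_ic_i^*$ or $\one-c_ic_i^*$. Thus $\varphi_\lambda(W)$ is $0$ or
$\pm\lambda^a(1-\lambda)^b$, where $a+b$ is the number of distinct indices.
\end{proof}

\begin{lemma}\label{lem:reflection}
Let $a_1,\dots,a_N\in M_L$ and let $I\subset\{1,\dots,N\}$ with $|I|>L^2$. There is a symmetry
$U$ of $\cF_N$, commuting with every $q_k$, such that $\one\otimes U$ commutes with
$\sum_ia_i\otimes c_i$ and
\[
U\Omega_I=-\Omega_I,\qquad U\Omega_J=\Omega_J\quad\text{whenever }J\cap I=\emptyset .
\]
\end{lemma}

\begin{proof}
The matrices $a_i$, $i\in I$, are linearly dependent. Choose a unit vector $\xi\in\C^N$
supported in $I$ with $\sum_i\bar\xi_ia_i=0$. Let $\rho$ be the reflection
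$\rho\varepsilon_i=\varepsilon_i-2\bar\xi_i\xi$, and put $U=\Lambda(\rho)$. Then
\[
\sum_ia_i\otimes Uc_iU^*=\sum_ia_i\otimes c_i-2\Big(\sum_i\bar\xi_ia_i\Big)\otimes c(\xi)
=\sum_ia_i\otimes c_i .
\]
Finally, $\rho$ acts on $\spn\{\varepsilon_i:i\in I\}$ with determinant $-1$ and fixes the
other basis vectors.
\end{proof}

\subsection{Alternating products of matrices}

Let $\mathfrak S_m$ be the symmetric group. By a \emph{rotation} we mean a power of the cycle
$(1\,2\,\cdots\,m)$. The next lemma is a bipartite form of the staircase argument from the
theory of polynomial identities \cite{Rowen}. The usual form of that argument is used in \cite{dlS}.

\begin{lemma}\label{lem:staircase}
Let $1\le m\le2n-1$. There are $a_1,\dots,a_m,b_1,\dots,b_m\in M_n$ such that, for all
$\sigma,\pi\in\mathfrak S_m$,
\[
\Tr\big(a_{\sigma(1)}^*b_{\pi(1)}\cdots a_{\sigma(m)}^*b_{\pi(m)}\big)=
\begin{cases}1,&\text{if }\sigma=\pi\text{ is a rotation},\\0,&\text{otherwise}.\end{cases}
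\]
\end{lemma}

\begin{proof}
Consider the path with vertices $0,1,\dots,m$, and give the vertex $v$ the label
$[v]=\lfloor v/2\rfloor+1\in\{1,\dots,n\}$. The closed walk $0,1,\dots,m,m-1,\dots,0$ has $2m$
steps. Attach to a step $v\to w$ the matrix unit $e_{[v][w]}$. Let $a_j^*$ and $b_j$ be the
units attached to the steps $2j-1$ and $2j$, respectively.

The steps $a_j^*$ go from even to odd vertices, and the steps $b_j$ from odd to even ones. Two
vertices of the same parity have different labels. Hence the trace is $1$ if the steps, taken
in the given order, form a closed walk, and $0$ otherwise. Such a walk has length $2m$ and
visits both $0$ and $m$, so it is a cyclic shift of the original walk. It starts with one of
the $a_j^*$, so the shift is by an even number of steps.
\end{proof}

For square matrices $a_1,\dots,a_t,b_1,\dots,b_t$ of the same size, put
\[
\Delta_t(a_1,\dots,a_t;b_1,\dots,b_t)=\sum_{\sigma,\pi\in\mathfrak S_t}\sgn(\sigma\pi)
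\Tr\big(a_{\sigma(1)}b_{\pi(1)}\cdots a_{\sigma(t)}b_{\pi(t)}\big).
\]
The following fact is a consequence of the double Capelli identity \cite{Chang}. We give a
short proof, modelled on Rosset's proof \cite{Rosset} of the Amitsur--Levitzki theorem.

\begin{lemma}\label{lem:capelli}
If $t\ge2n$, then $\Delta_t$ vanishes identically on $M_n$.
\end{lemma}

\begin{proof}
Over the exterior algebra with generators $\xi_1,\dots,\xi_t,\eta_1,\dots,\eta_t$, consider
the matrices $A=\sum_i\xi_ia_i$ and $B=\sum_i\eta_ib_i$. Then
$\Tr((AB)^t)=\Delta_t\,\xi_1\eta_1\cdots\xi_t\eta_t$. The entries of $A$ and $B$ are odd, so
$\Tr((BA)^j)=-\Tr((AB)^j)$ for $j\ge1$. The entries of $AB$ and $BA$ lie in the even part,
which is commutative. Put
\[
P(z)=\det(\one-zAB),\quad Q(z)=\det(\one-zBA),\quad R(z)=\sum_{j\ge1}\Tr((AB)^j)z^{j-1}.
\]
Jacobi's formula gives $P'=-PR$ and $Q'=QR$. Hence $PQ=1$ and $R=-P'Q$. Both $P$ and $Q$ have
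degree at most $n$; let $P_n$ and $Q_n$ be their coefficients of $z^n$. From $PQ=1$ we get
$P_nQ_n=0$. Therefore $R$ has degree at most $2n-2$, and $\Tr((AB)^t)=0$.
\end{proof}

\section{$n$-isometries and complete isometries}

\subsection{Even exponents below $4n$}

We begin with the implication (iv)$\Rightarrow$(i) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:positive}
Let $p=2m$, where $m$ is an integer with $1\le m\le2n-1$. Every $n$-isometry $T$ from a
subspace $E\subset L_p(\cM,\tau)$ into $L_p(\cN,\nu)$ is a complete isometry.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_m,y_1,\dots,y_m\in E$, let $a_j,b_j$ be as in Lemma \ref{lem:staircase}, and put
\[
X=\sum_{j=1}^mz_j\,a_j\otimes x_j+\sum_{j=1}^mw_j\,b_j\otimes y_j,\quad z,w\in\C^m.
\]
By H\"older's inequality, $\norm{X}_p^p=(\Tr\otimes\tau)((X^*X)^m)$ expands as a polynomial in
$z,\bar z,w,\bar w$. The coefficient of $\bar z_1\cdots\bar z_mw_1\cdots w_m$ is
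\[
\sum_{\sigma,\pi\in\mathfrak S_m}
\Tr\big(a_{\sigma(1)}^*b_{\pi(1)}\cdots a_{\sigma(m)}^*b_{\pi(m)}\big)\,
\tau\big(x_{\sigma(1)}^*y_{\pi(1)}\cdots x_{\sigma(m)}^*y_{\pi(m)}\big),
\]
which equals $m\,\tau(x_1^*y_1\cdots x_m^*y_m)$. The same computation applies to $T_nX$. Hence
\[
\tau(x_1^*y_1\cdots x_m^*y_m)=\nu\big(T(x_1)^*T(y_1)\cdots T(x_m)^*T(y_m)\big).
\]
For any $l$ and any $Y\in M_l\otimes E$, the number $\norm{Y}_p^p$ is a sum of such moments of
entries of $Y$. Thus $\norm{T_lY}_p=\norm{Y}_p$.
\end{proof}

\subsection{$n$-isometries which are not completely bounded}

In this subsection we fix $n\ge1$ and $p\notin\{2,4,\dots,4n-2\}$, and we put
\[
\alpha=\frac p2-1,\qquad
d=\begin{cases}n^2,&\text{if }p\notin2\mathbb N,\\ m-1,&\text{if }p=2m\text{ with }m\ge2n.\end{cases}
\]
In both cases $d\ge1$ and
\begin{equation}\label{eq:alpha}
\alpha\notin\{0,1,\dots,d-1\}.
\end{equation}
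For $A=\sum_{i=1}^Na_i\otimes c_i$, with coefficients of any size, define
\[
F_A(k)=\binom{N-1}{k}^{-1}\norm{A(\one\otimes q_k)}_p^p,\quad 0\le k\le N-1.
\]

\begin{lemma}\label{lem:poly}
Let $N\ge d$ and $a_1,\dots,a_N\in M_n$. Then $F_A$ is the restriction of a polynomial of
degree at most $d-1$.
\end{lemma}

\begin{proof}
We first show that $G(\lambda)=(\Tr\otimes\varphi_\lambda)(|A|^p)$ is a polynomial of degree at
most $d$.

Suppose that $p\notin2\mathbb N$. The tensor $\sum_ia_i\otimes\varepsilon_i$ lies in
$M_n\otimes V$ for a subspace $V\subset\C^N$ with $\dim V\le n^2=d$. Conjugating $A$ by a
suitable $\one\otimes\Lambda(\rho)$ does not change $G$, so we may assume that $a_i=0$ for
$i>d$. The entries of $|A|^p$ then lie in the finite-dimensional unital $*$-algebra generated
by $c_1,\dots,c_d$, and Lemma \ref{lem:words} applies.

Suppose that $p=2m$ with $m\ge2n$. Then
\[
G(\lambda)=\sum_{i_1,j_1,\dots,i_m,j_m}
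\Tr(a_{i_1}^*a_{j_1}\cdots a_{i_m}^*a_{j_m})\,
\varphi_\lambda(c_{i_1}^*c_{j_1}\cdots c_{i_m}^*c_{j_m}).
\]
By Lemma \ref{lem:words}, each term has degree at most $m$. A term can have degree $m$ only if
$i_r=l_{\sigma(r)}$ and $j_r=l_{\pi(r)}$ for all $r$, with $l_1<\dots<l_m$ and
$\sigma,\pi\in\mathfrak S_m$. In that case, by \eqref{eq:car}, the word equals
$\sgn(\sigma\pi)\,c_{l_1}^*c_{l_1}\cdots c_{l_m}^*c_{l_m}$ plus a linear combination of shorter
words. Its value under $\varphi_\lambda$ is therefore $\sgn(\sigma\pi)(1-\lambda)^m$ plus a
polynomial of degree less than $m$. So the coefficient of $\lambda^m$ in $G$ is
\[
(-1)^m\sum_{l_1<\dots<l_m}\Delta_m(a_{l_1}^*,\dots,a_{l_m}^*;a_{l_1},\dots,a_{l_m}),
\]
which is zero by Lemma \ref{lem:capelli}. Thus $\deg G\le m-1=d$.

Now $A^*A$ commutes with each $\one\otimes q_k$, and $A(\one\otimes q_N)=0$. Hence
\[
\frac{G(\lambda)}{1-\lambda}
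=\sum_{k=0}^{N-1}F_A(k)\binom{N-1}{k}\lambda^k(1-\lambda)^{N-1-k}
=\sum_{j=0}^{N-1}\binom{N-1}{j}(\partial^jF_A)(0)\,\lambda^j,
\]
where $(\partial F)(k)=F(k+1)-F(k)$. The left-hand side has degree at most $d-1$, so
$(\partial^jF_A)(0)=0$ for $d\le j\le N-1$. Newton's formula
$F_A(k)=\sum_j\binom kj(\partial^jF_A)(0)$ gives the result.
\end{proof}

\begin{lemma}\label{lem:weights}
For every $K>0$ there are $N\ge d$ and nonzero functions
$\omega,\omega':\{1,\dots,N\}\to[0,\infty)$ such that
\[
\sum_s\omega(s)s^j=\sum_s\omega'(s)s^j\quad(0\le j\le d-1),\qquad
\sum_s\omega'(s)s^\alpha\ge K\sum_s\omega(s)s^\alpha .
\]
\end{lemma}

\begin{proof}
Let $Q\ge2$ be an integer, $N=Q^d$, and
\[
s_i=Q^i,\qquad\theta_i=\prod_{l\ne i}(s_i-s_l)^{-1},\qquad0\le i\le d .
\]
The $\theta_i$ are the coefficients of the divided difference at $s_0,\dots,s_d$. They
alternate in sign, and $\sum_i\theta_is_i^j=0$ for $0\le j\le d-1$. As $Q\to\infty$,
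\[
|\theta_i|s_i^\alpha\sim Q^{\beta_i},\qquad\beta_i=\alpha i-i^2-\sum_{l=i+1}^dl .
\]
The differences $\beta_{i+1}-\beta_i=\alpha-i$, $0\le i\le d-1$, are decreasing, and they are
nonzero by \eqref{eq:alpha}. So $\beta_i$ attains its maximum at a single index $i_0$. Put
$\omega'(s_i)=|\theta_i|$ for $i-i_0$ even and $\omega(s_i)=|\theta_i|$ for $i-i_0$ odd, and let
both functions vanish elsewhere. They have the required properties once $Q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Take $N,\omega,\omega'$ from Lemma \ref{lem:weights} with $K=C^p$. Define a linear map
$u:\C^N\to B(\cF_N)\subset S_p$ by
\[
u(\xi)=\sum_{k=0}^{N-1}\omega(k+1)^{1/p}\binom{N-1}{k}^{-1/p}c(\xi)q_k ,
\]
and define $u'$ in the same way from $\omega'$. Let $E$ and $E'$ be the ranges of $u$ and $u'$.
If $A=\sum_ia_i\otimes c_i$, then $A^*A$ commutes with each $\one\otimes q_k$, and so
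\begin{equation}\label{eq:norm}
\Big\|\sum_ia_i\otimes u(\varepsilon_i)\Big\|_p^p=\sum_{s=1}^N\omega(s)F_A(s-1).
\end{equation}
The same formula holds for $u'$ and $\omega'$.

For a unit vector $\xi$, the operator $c(\xi)q_k$ is a partial isometry of rank
$\binom{N-1}{k}$. Hence $\norm{u(\xi)}_p=\norm{u'(\xi)}_p=\kappa\norm{\xi}_2$ for all $\xi$, where
$\kappa^p=\sum_s\omega(s)=\sum_s\omega'(s)>0$. In particular, $E$ and $E'$ are Hilbert spaces.
By \eqref{eq:norm} and Lemmas \ref{lem:poly} and \ref{lem:weights}, the map
$u(\xi)\mapsto u'(\xi)$ is an $n$-isometry.

Now take $a_i=e_{1i}\in M_N$. Then $AA^*=e_{11}\otimes\sum_kkq_k$ and
$A(\one\otimes q_k)=(\one\otimes q_{k+1})A$. Therefore
\[
F_A(k)=\binom{N-1}{k}^{-1}\binom{N}{k+1}(k+1)^{p/2}=N(k+1)^\alpha .
\]
By \eqref{eq:norm}, the rows $Y=\sum_ie_{1i}\otimes u(\varepsilon_i)$ and
$Y'=\sum_ie_{1i}\otimes u'(\varepsilon_i)$ satisfy $\norm{Y'}_p\ge C\norm{Y}_p>0$.

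Let $S:E\to E'$ be a linear bijection. Write $Su(\xi)=u'(g\xi)$ with $g\in M_N$ invertible.
Then $\norm{S^{-1}}=\norm{g^{-1}}_\infty$ and $Y'=(S_NY)(g^{-1}\otimes\one)$. Consequently,
\[
C\norm{Y}_p\le\norm{Y'}_p\le\norm{S}_{\cb}\norm{S^{-1}}\norm{Y}_p .\qedhere
\]
\end{proof}

\subsection{Unital $n$-isometries which are not $(n+1)$-isometries}

The exponents $p\notin2\mathbb N$ and the even exponents require different examples.

\begin{proposition}\label{prop:noneven}
Let $n\ge1$ and $k=2^{n^2+1}$. There are a unital subspace $E\subset M_k$ and a unital map
$T:E\to E$ which is an $n$-isometry for all $p$, and is not an $(n+1)$-isometry for any
$p\notin2\mathbb N$.
\end{proposition}

\begin{proof}
Let $N=n^2+1$, $I=\{1,\dots,N\}$ and $f=f_{\emptyset,I}$. The operators
$q_0,\dots,q_N$, $c_1,\dots,c_N$, $f$ are linearly independent in $B(\cF_N)=M_k$. Let $E$ be
their span, which contains $\one=\sum_jq_j$. Define
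\[
T(q_j)=q_j,\quad T(c_i)=c_i,\quad T(f)=-f .
\]
Let $X=\sum_jb_j\otimes q_j+\sum_ia_i\otimes c_i+h\otimes f\in M_n\otimes E$, and let $U$ be given
by Lemma \ref{lem:reflection}. Then $UfU=-f$, so $T_nX=(\one\otimes U)X(\one\otimes U)$. Thus $T$
is an $n$-isometry.

Suppose that $T$ is an $(n+1)$-isometry for some $p\notin2\mathbb N$. For
$Y\in M_{n+1}\otimes E$ and small $z\in\C$,
\[
\norm{\one+zY}_p^p=\sum_{j\ge0}\binom{p/2}{j}\Tr\big((zY+\bar zY^*+|z|^2Y^*Y)^j\big).
\]
This is an absolutely convergent power series in $z,\bar z$, in which the coefficient of $z^j$
is $\binom{p/2}{j}\Tr(Y^j)$. None of these binomial coefficients vanishes. Hence $Y$ and
$T_{n+1}Y$ have the same traces of powers, and so the same determinant.

Let $g_0,\dots,g_N\in M_{n+1}$ be invertible, let $a_1,\dots,a_N,h\in M_{n+1}$, and put
\[
G=\sum_jg_j\otimes q_j,\quad A=\sum_ia_i\otimes c_i,\quad Y_0=G^{-1}-A .
\]
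Since $A$ raises the degree by one, $Y_0^{-1}=\sum_{j=0}^NG(AG)^j$. The $(I,\emptyset)$ block
of $Y_0^{-1}$ is therefore the Capelli polynomial
\[
\Theta=\sum_{\sigma\in\mathfrak S_N}\sgn(\sigma)\,
g_Na_{\sigma(1)}g_{N-1}a_{\sigma(2)}\cdots g_1a_{\sigma(N)}g_0 .
\]
By Sylvester's determinant identity, $\det(Y_0\pm h\otimes f)=\det(Y_0)\det(\one\pm h\Theta)$.
So $\det(\one+h\Theta)=\det(\one-h\Theta)$ for all $h$. The terms linear in $h$ give $\Theta=0$.
By continuity, this holds for non-invertible $g_j$ as well.

On the other hand, $N\le(n+1)^2$, so we can choose distinct matrix units $a_i=e_{r_is_i}$. Put
$g_N=e_{1r_1}$, $g_{N-i}=e_{s_ir_{i+1}}$ for $1\le i<N$, and $g_0=e_{s_N1}$. Then only the
identity permutation contributes, and $\Theta=e_{11}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:even}
Let $p=2m$, where $m\ge2n$ is an integer. For some $k$, there is a unital $n$-isometry between
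unital subspaces of $L_p(M_k)$ which is not an $(n+1)$-isometry.
\end{proposition}

\begin{proof}
Let $t=2n$, and consider letters
$\mathsf a_1,\dots,\mathsf a_t,\mathsf b_1,\dots,\mathsf b_t,\mathsf c$. For
$\sigma,\pi\in\mathfrak S_t$, let $W_{\sigma,\pi}$ be the word obtained from
$\mathsf a_{\sigma(1)}^*\mathsf b_{\pi(1)}\cdots\mathsf a_{\sigma(t)}^*\mathsf b_{\pi(t)}$
by replacing $\mathsf b_1$ with $\mathsf b_1(\mathsf c^*\mathsf c)^{m-t}$. Each of these words
has the form $W=l_1^*l_2\cdots l_{2m-1}^*l_{2m}$, where the $l_j$ are letters.

Let $v$ be a family of square matrices of the same size, consisting of a matrix $v_0$ and a
matrix $v_l$ for each letter $l$. Write $W(v)$ for the value of $W$ at $v$. For $\epsilon=\pm1$,
let $X=X(W,\epsilon,v)$ be the $2m\times2m$ block matrix with
\begin{gather*}
X_{jj}=v_0,\qquad X_{j+1,j}=v_{l_j}\quad(j\text{ odd}),\\
X_{j,j+1}=v_{l_j}\quad(j<2m\text{ even}),\qquad X_{2m,1}=\epsilon v_{l_{2m}},
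\end{gather*}
and all other blocks zero.

The number $\Tr((X^*X)^m)$ is a sum over closed walks of length $2m$ on the cycle
$\mathbb Z/2m\mathbb Z$, where a step may also stay at a vertex. A term depends on $\epsilon$
only if the walk crosses the edge $\{2m,1\}$ an odd number of times. Such a walk goes straight
round the cycle. It contributes only if it starts at an odd vertex, because the off-diagonal
blocks of $X^*$ lie in odd rows. Each of the $m$ such walks in the positive direction
contributes $\epsilon\Tr W(v)$, and each of the $m$ walks in the negative direction contributes
the complex conjugate. Hence
\begin{equation}\label{eq:cycle}
\norm{X(W,1,v)}_p^p-\norm{X(W,-1,v)}_p^p=4m\operatorname{Re}\Tr W(v).
\end{equation}

With $k=2m(t!)^2$, define $x_l^\pm\in M_k$ by
\[
X^\pm(v):=\bigoplus_{\sigma,\pi\in\mathfrak S_t}X\big(W_{\sigma,\pi},\pm\sgn(\sigma\pi),v\big)
=v_0\otimes\one+\sum_lv_l\otimes x_l^\pm .
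\]
Let $a_i,b_i,c$ be the matrices that $v$ assigns to $\mathsf a_i,\mathsf b_i,\mathsf c$. By
\eqref{eq:cycle},
\[
\norm{X^+(v)}_p^p-\norm{X^-(v)}_p^p
=4m\operatorname{Re}\Delta_t\big(a_1^*,\dots,a_t^*;\,b_1(c^*c)^{m-t},b_2,\dots,b_t\big).
\]
For coefficients in $M_n$ this is zero by Lemma \ref{lem:capelli}. So $\one\mapsto\one$,
$x_l^+\mapsto x_l^-$ is a well-defined unital $n$-isometry. Since $t\le2(n+1)-1$, we can also
take $a_i,b_i\in M_{n+1}$ from Lemma \ref{lem:staircase}, together with $c=\one$. The
right-hand side is then $4mt\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:positive} gives (iv)$\Rightarrow$(i), and (i) clearly implies (ii) and
(iii). Suppose that (iv) fails. Then (iii) fails by Propositions \ref{prop:noneven} and
\ref{prop:even}. By Theorem \ref{thm:distance}, there are $n$-isometries $T^{(j)}$ between
finite-dimensional subspaces of $S_p$ with $\|T^{(j)}\|_{\cb}\ge j$. The $p$-th power of the
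norm is additive over block diagonal sums. Hence $\bigoplus_jT^{(j)}$ is an $n$-isometry between
subspaces of $S_p$ which is not completely bounded, and (ii) fails.
\end{proof}

\section{$n$-isometric generators of von Neumann algebras}

In this section we prove Theorem \ref{thm:generators}. All algebras carry finite faithful
normal traces, and $M_k\otimes\cM$ carries $\Tr\otimes\tau$. Two tuples $(z_1,\dots,z_d)$ and
$(z_1',\dots,z_d')$ of bounded self-adjoint operators, possibly in different algebras, are
called \emph{$L$-equivalent} if
\[
a_0\otimes\one+\sum_{j=1}^da_j\otimes z_j\quad\text{and}\quad
a_0\otimes\one+\sum_{j=1}^da_j\otimes z_j'
\]
have the same spectral distribution for all self-adjoint $a_0,\dots,a_d\in M_L$.

\subsection{Generating tuples of symmetries}

The idea is to use the reflections of Lemma \ref{lem:reflection} to conjugate away a
generating family of unitaries.

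\begin{proposition}\label{prop:symmetries}
Let $\cM$ and $\cN$ be as in Theorem \ref{thm:generators}, and let $L\ge1$. For some $N$, the
algebras $B(\cF_N)\otimes\cM$ and $B(\cF_N)\otimes\cN$ are generated by $L$-equivalent tuples
of symmetries.
\end{proposition}

\begin{proof}
Every element of a von Neumann algebra is a linear combination of unitaries. So there is
$r\ge1$ such that each of $\cM$ and $\cN$ is generated by $r$ unitaries. Let $w_1,\dots,w_r$ be
unitaries generating $\cM$. Put $N=r(L^2+1)$, and split $\{1,\dots,N\}$ into sets
$I_1,\dots,I_r$ of size $L^2+1$. Consider the tuple $z(w)$ consisting of the symmetries
\begin{align*}
\gamma_i&=(c_i+c_i^*)\otimes\one\quad(1\le i\le N),\qquad
s_0=(\one-2f_{\emptyset,\emptyset})\otimes\one,\\
s_j&=(\one-f_{\emptyset,\emptyset}-f_{I_j,I_j})\otimes\one
+f_{I_j,\emptyset}\otimes w_j+f_{\emptyset,I_j}\otimes w_j^*\quad(1\le j\le r).
\end{align*}

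For $I=\{i_1<\dots<i_l\}$ we have
$(c_{i_1}+c_{i_1}^*)\cdots(c_{i_l}+c_{i_l}^*)\Omega_\emptyset=\Omega_I$. So $s_0$ and the
$\gamma_i$ generate $B(\cF_N)\otimes\one$. The $(I_j,\emptyset)$ entry of $s_j$ is $w_j$. Hence
$z(w)$ generates $B(\cF_N)\otimes\cM$.

Let $z(1)$ be the tuple obtained by replacing each $w_j$ with $\one$. We claim that $z(w)$ and
$z(1)$ are $L$-equivalent. Fix self-adjoint coefficients in $M_L$, and let $a_i$ be the
coefficient of $\gamma_i$. For each $j$, let $U_j$ be the symmetry given by Lemma
\ref{lem:reflection} for $a_1,\dots,a_N$ and the set $I_j$. Put
\[
P_j=\tfrac12(\one-U_j),\qquad V_j=(\one-P_j)\otimes\one+P_j\otimes w_j,\qquad V=V_1\cdots V_r .
\]
Each $V_j$ is unitary. The projection $\one\otimes P_j$ commutes with $\sum_ia_i\otimes c_i$,
and so with its adjoint $\sum_ia_i\otimes c_i^*$. Thus $\one\otimes V$ commutes with
$\sum_ia_i\otimes\gamma_i$.

Moreover, $P_j\Omega_\emptyset=0$ and $P_j\Omega_{I_l}=\delta_{jl}\Omega_{I_l}$. Therefore
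\[
V(\Omega_\emptyset\otimes\zeta)=\Omega_\emptyset\otimes\zeta,\qquad
V(\Omega_{I_l}\otimes\zeta)=\Omega_{I_l}\otimes w_l\zeta
\]
for every vector $\zeta$ in the space on which $\cM$ acts. So $V$ commutes with
$f_{\emptyset,\emptyset}\otimes\one$ and $f_{I_l,I_l}\otimes\one$, and
$V(f_{I_l,\emptyset}\otimes\one)V^*=f_{I_l,\emptyset}\otimes w_l$. It follows that conjugation
by $\one\otimes V$ carries the given linear combination of $\one$ and $z(1)$ to the
corresponding combination of $\one$ and $z(w)$. This proves the claim.

The tuple $z(1)$ lies in $B(\cF_N)\otimes\one$, and $\tau(\one)=1$. So the spectral
distributions of its linear combinations do not depend on $\cM$. Applying the same
construction to $\cN$ finishes the proof.
\end{proof}

\subsection{Reduction to a single generator}

It is classical that the number of generators can be reduced by passing to matrices. Here the
reduction has to keep the level $L$, although the number of generators is larger than $L^2$. A
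Schur complement achieves this.

\begin{lemma}\label{lem:two}
Let $z_1,\dots,z_d$ be symmetries generating a von Neumann algebra $\cA$. In
$M_{d+1}\otimes\cA$, with matrix units indexed by $0,\dots,d$, put
\[
h_1=\sum_{j=1}^dj\,e_{jj}\otimes\one,\qquad
h_2=\sum_{j=1}^d(e_{0j}+e_{j0})\otimes(2+z_j).
\]
Then $h_1$ and $h_2$ generate $M_{d+1}\otimes\cA$. If two such tuples of symmetries are
$L$-equivalent, then so are the corresponding pairs $(h_1,h_2)$.
\end{lemma}

\begin{proof}
The projections $e_{jj}\otimes\one$, $0\le j\le d$, are spectral projections of $h_1$. So the
generated algebra contains $e_{0j}\otimes(2+z_j)$ for $j\ge1$. Since $2+z_j$ is positive and
invertible, the partial isometry in the polar decomposition of this operator is
$e_{0j}\otimes\one$. The first assertion follows.

Let $a,b,c\in M_L$ be self-adjoint. We regard $H=a\otimes\one+b\otimes h_1+c\otimes h_2$ as a
$(d+1)\times(d+1)$ matrix over $M_L\otimes\cA$. Denote by $\phi$ the trace of $M_L\otimes\cA$,
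and put $\tilde\phi=\Tr\otimes\phi$. For small real $t$, let $g_j=\one-t(a+jb)\in M_L$ and
\begin{align*}
Z&=(\one-ta)\otimes\one-t^2\sum_{j=1}^dcg_j^{-1}c\otimes(5+4z_j),\\
B&=-t\sum_{j=1}^de_{0j}\otimes\big(cg_j^{-1}\otimes(2+z_j)\big).
\end{align*}
Since $(2+z_j)^2=5+4z_j$, block multiplication gives
\begin{equation}\label{eq:schur}
\one-tH=(\one+B)\,\mathrm{diag}(Z,g_1\otimes\one,\dots,g_d\otimes\one)\,(\one+B)^* .
\end{equation}

We now use the multiplicativity of the Fuglede--Kadison determinant \cite{FuK}, in the
following elementary form. For a smooth path $R(t)$ near $\one$, differentiating the logarithmic
series gives $\frac{d}{dt}\tilde\phi(\log R)=\tilde\phi(R^{-1}R')$. By the trace property, the
right-hand side is additive over products of paths. All three factors in \eqref{eq:schur}
equal $\one$ at $t=0$. Also $B^2=0$, so $\log(\one+B)=B$ has trace zero, as does its adjoint.
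Hence
\[
-\sum_{l\ge1}\frac{t^l}{l}\tilde\phi(H^l)=\tilde\phi(\log(\one-tH))
=\phi(\log Z)+\sum_{j=1}^d\phi\big(\log(g_j\otimes\one)\big).
\]
The operators $Z$ and $g_j\otimes\one$ are linear combinations of $\one,z_1,\dots,z_d$ whose
coefficients are self-adjoint elements of $M_L$ depending only on $a,b,c,t$. So the right-hand
side is the same for two $L$-equivalent tuples. The moments of $H$ are then the same, and so
is its spectral distribution, because $H$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
Apply Proposition \ref{prop:symmetries} with $L=2n$, and then Lemma \ref{lem:two}. We obtain an
integer $k$ and $2n$-equivalent self-adjoint pairs $(h_1,h_2)$ and $(h_1',h_2')$ which generate
$M_k\otimes\cM$ and $M_k\otimes\cN$. The operators $x=h_1+\mathrm ih_2$ and
$y=h_1'+\mathrm ih_2'$ are generators of these algebras.

Let $a,b,c\in M_n$, and let $X$ and $Y$ be the two operators in \eqref{eq:mu}. Then
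\[
X=a\otimes\one+(b+c)\otimes h_1+\mathrm i(b-c)\otimes h_2 ,
\]
and $Y$ is given by the same formula in $h_1',h_2'$. Hence
\[
\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}\quad\text{and}\quad
\widehat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}
\]
are linear combinations of $\one,h_1,h_2$ and of $\one,h_1',h_2'$ with the same self-adjoint
coefficients in $M_{2n}$. They therefore have the same moments. The trace of
$\widehat X^{2l}$ is twice that of $(X^*X)^l$, and likewise for $Y$. So $|X|$ and $|Y|$ have
the same spectral distribution, that is, $\mu(X)=\mu(Y)$.
\end{proof}

Let $\cR$ be the hyperfinite II$_1$ factor. Recall that a II$_1$ factor $\cM$ is \emph{McDuff}
if $\cM\cong\cM\bar\otimes\cR$. For such factors no amplification is needed.

\begin{corollary}\label{cor:mcduff}
Let $n\ge1$. Any two McDuff factors with separable preduals have generators $x$ and $y$
satisfying \eqref{eq:mu}. In particular, \eqref{eq:mu} can hold when $x$ generates $\cR$ and $y$
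generates a II$_1$ factor which does not embed into an ultrapower of $\cR$.
\end{corollary}

\begin{proof}
A II$_1$ factor with separable predual and property $\Gamma$, in particular a McDuff factor, is
singly generated \cite{GP}. Also $M_k\otimes\cM\cong\cM$ for a McDuff factor $\cM$, since
$M_k\otimes\cR\cong\cR$, and this isomorphism preserves the normalized trace. So Theorem
\ref{thm:generators} gives the first assertion. By \cite{MIP}, there is a II$_1$ factor
$\mathcal P$ with separable predual which does not embed into an ultrapower of $\cR$. Apply the
first assertion to $\cR$ and $\mathcal P\bar\otimes\cR$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Take $\cM=\C$ and $\cN=\C^2$ in Theorem \ref{thm:generators}. The algebras generated by
$x$ and $y$ are not isomorphic. By \cite[Theorem 0.3]{dlS}, the resulting $n$-isometry on
$\spn\{\one,x\}$ is not a complete isometry for any $p\notin2\mathbb N$. So de la Salle's
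question has a negative answer already in dimension two, the least possible dimension.

\item Rudin \cite{Rudin} proved that, for $p\ne2$, a unital $L_p$-isometry defined on an algebra
of bounded functions preserves joint distributions. This has no noncommutative analogue at a
fixed level either. Let $x,y$ be given by Theorem \ref{thm:generators} at level $2n$. Then
\[
\C\one+e_{12}\otimes\spn\{\one,x\}\quad\text{and}\quad\C\one+e_{12}\otimes\spn\{\one,y\}
\]
are commutative algebras which generate $M_{2k}\otimes\cM$ and $M_{2k}\otimes\cN$. By
\eqref{eq:mu}, the obvious algebra isomorphism between them is an $n$-isometry for every $p$.

\item Since \eqref{eq:mu} is an equality of singular value functions, the map in Theorem
\ref{thm:generators} is isometric at level $n$ for every symmetric norm, quasi-norm or $F$-norm.
\end{enumerate}
\end{remark}

\end{document}
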